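\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Uniqueness and Nonuniqueness of Solutions to a Gas-Disk Interaction System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which Maxwell boundary conditions the motion of a disk in a collisionless gas is fixed by the initial state and the applied force. Global solutions exist for every accommodation coefficient, in every dimension, and for large, spatially inhomogeneous data. They are unique when the reflection is purely diffusive, which extends a one-dimensional theorem of Iatcenko and Sun. For every other coefficient, including specular reflection, uniqueness fails: an arbitrarily small continuous force, depending only on time, can drive a disk at rest in a Maxwellian gas along two different paths.

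\smallskip\noindent
\textbf{Keywords:} kinetic equations, gas-body interaction, Maxwell boundary condition, uniqueness, nonuniqueness, echoes.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when the motion of a disk in a collisionless gas is determined by the data. A particle scattered by the disk can meet it again, so the drag remembers the whole past motion. Whether this memory is compatible with uniqueness turns out to depend on the law of scattering.

Let $d\ge1$ and let $D\subset\R^{d-1}$ be nonempty, bounded, open and convex. The disk occupies $\{\eta(t)\}\times D$ and has velocity $p=\dot\eta$. A particle has position $(x,y)\in\R\times\R^{d-1}$ and velocity $(v,v_\perp)$. When $d=1$ the transverse variables are omitted and $|D|=1$. Off the disk the density of the gas solves
\begin{equation}\label{gas}
\partial_tf+v\,\partial_xf+v_\perp\cdot\nabla_yf=0,\qquad f|_{t=0}=f_0 .
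\end{equation}
Write $f_R^-$ and $f_R^+$ for the incoming and outgoing traces on the right face, and put $\M(v_\perp)=\pi^{-(d-1)/2}e^{-|v_\perp|^2}$. The Maxwell condition with accommodation coefficient $\alpha\in[0,1]$ reads, for $v>p(t)$,
\begin{equation}\label{bc}
\begin{gathered}
f_R^+(t,y,v,v_\perp)=(1-\alpha)f_R^-(t,y,2p-v,v_\perp)+2\alpha e^{-(v-p)^2}\M(v_\perp)\Phi_R(t,y),\\
\Phi_R(t,y)=\iint_{v<p}(p-v)f_R^-\,dv\,dv_\perp .
\end{gathered}
\end{equation}
Its mirror image holds on the left face. The case $\alpha=1$ is diffusive reflection and $\alpha=0$ is specular reflection. The disk obeys
\begin{equation}\label{disk}
\dot p=F(\eta,t)-G_p,\qquad \eta(0)=0,\quad p(0)=p_0 .
\end{equation}
Here $G_p=G_R-G_L$ is the momentum given to the gas per unit time:
\begin{equation}\label{drag}
G_R=\int_D\iint_{v<p}(p-v)\,k(p-v)\,f_R^-\,dv\,dv_\perp\,dy,\qquad k(w)=(2-\alpha)w+\frac{\alpha\sqrt\pi}{2},
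\end{equation}
and $G_L$ is the mirror image of $G_R$.

Solutions close to a steady motion, and their algebraic relaxation, were obtained in \cite{CMP,CCM} for specular reflection, in \cite{ACMP} for diffusive reflection, and in \cite{CS} for mixtures of the two. These works leave uniqueness open. Iatcenko and Sun \cite{IS} proved uniqueness for $d=1$, $\alpha=1$ and $f_0=f_0(v)$, among solutions with locally Lipschitz $p$. They pointed to inhomogeneous data and higher dimensions as likely extensions, and left the specular and Maxwell conditions as an open question. Two related uniqueness results concern a piston in a container. In \cite{CLS} the reflection is specular and the particles stay away from the velocity of the piston. In \cite{CDL} the gas obeys the Boltzmann equation near equilibrium and the reflection is diffusive.

We settle the three points raised in \cite{IS}. Assumptions (A1), (A2) and the notion of solution are given in Section~\ref{s:assump}.

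\begin{thm}\label{thm:pos}
Let $d\ge1$, $\alpha\in[0,1]$, $p_0\in\R$, and assume {\rm(A1)} and {\rm(A2)}. Then \eqref{gas}--\eqref{drag} has a global solution, and every solution on a bounded time interval extends to a global one. If $\alpha=1$, the solution is unique.
\end{thm}

\begin{thm}\label{thm:neg}
Let $d\ge1$, $\alpha\in[0,1)$ and $\varepsilon>0$. Take the equilibrium data $f_0=e^{-v^2}\M(v_\perp)$, $p_0=0$. There is a force $F=F(t)$, continuous and compactly supported on $[0,\infty)$, smooth for $t>0$, with $|F(t)|\le\min(\varepsilon,Ct^5)$, for which \eqref{gas}--\eqref{drag} has two global solutions. Their velocities differ at arbitrarily small times.
\end{thm}

Thus, in every dimension, uniqueness holds for all data if and only if $\alpha=1$.

The main step is Proposition~\ref{prop:amp}, which amplifies the difference between two solutions in a very short time. We make a packet of slow particles bounce many times on the disk. Small vibrations of the disk print stripes on the packet, make them finer at each bounce, and then coarsen them until they produce a measurable force. When the stripes are finest, a tiny difference in the acceleration of the disk shifts them by a fixed fraction of a period. The two solutions then feel different forces. A diffusive collision erases the stripes, so the mechanism needs $\alpha<1$.

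We add three remarks. First, for $d=1$ Theorem~\ref{thm:neg} satisfies all hypotheses of \cite{IS} other than the boundary condition. Second, we do not claim that our force is smooth up to $t=0$. Uniqueness for $\alpha<1$ under a constant force, as in \cite{CMP,CS}, is not decided here. Third, several ideas come from earlier work. Using the flight time as a variable and integrating by parts in it, as we do for $\alpha=1$, is the method of \cite{IS}. The stripes are an analogue of plasma echoes \cite{GOM} and of the echo chains of \cite{MV,Bed}. For a single particle bouncing on a wall, nonuniqueness through impacts accumulating at the initial time is classical \cite{Sch,Bal}. That phenomenon concerns a null set of trajectories, which does not affect the drag.

Section~\ref{s:assump} lists the assumptions and describes the gas through its trajectories. Section~\ref{s:prelim} contains a flux bound, a reduced model for slow motions, and a stability lemma. Sections~\ref{s:pos} and~\ref{s:neg} prove the two theorems.

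\section{Assumptions and Reformulations}\label{s:assump}

\subsection{Main Assumptions}
\begin{itemize}
\item[\bf(A1)] $0\le f_0\le\phi(v)\phi_\perp(v_\perp)$, where $\phi\in L^\infty$, $(1+v^2)\phi\in L^1$ and $(1+|v_\perp|)\phi_\perp\in L^1$.
\item[\bf(A2)] $F$ is measurable and Lipschitz in $x$ uniformly in $t$, and $F(0,\cdot)$ is locally bounded.
\end{itemize}
A \emph{solution} consists of a locally Lipschitz $p$ and a density $f\ge0$ that is constant along free flights. We require that \eqref{bc} and \eqref{disk} hold almost everywhere and that $\Phi_R,\Phi_L$ are integrable on $(0,t)\times D$ for each $t$.

\subsection{Reformulation of the Model}
Fix a path $\eta$ with Lipschitz velocity on a bounded time interval, with $|p|\le P$. We discuss the right face and drop the index $R$. The letter $w$ denotes the normal speed of a particle relative to the disk.

If a particle collides at time $s$ and next at time $t$, its normal velocity in between is
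\begin{equation}\label{avg}
v=\langle p\rangle_{s,t}:=\frac1{t-s}\int_s^tp .
\end{equation}
In particular $|v|\le P$, and $w\le2P$ at both ends of the flight. Since $D$ is convex, a particle that leaves the cylinder $\R\times D$ never returns to it. Hence all collisions of one particle are with the same face.

\begin{lem}\label{lem:liou}
For the one-dimensional specular flow on one side of $\eta$, almost every trajectory has finitely many contacts with the wall, all transversal. The flow preserves $dx\,dv$, and for measurable $\chi\ge0$,
\begin{equation}\label{flux}
\iint\sum_{\rm collisions}\chi(t_i,w_i)\,dx\,dv=\int\!\!\int_0^\infty\chi(t,w)\,w\,dw\,dt .
\end{equation}
The same holds if $\eta$ is piecewise affine.
\end{lem}

\begin{proof}
The line of slope $v$ through $(t,\eta(t))$ has coordinates $(\eta(t)-vt,v)$. This map has Jacobian $|p(t)-v|=w$. By the area formula, tangent lines form a null set, and both incoming and outgoing lines are distributed as $w\,dw\,dt$. So flights and reflections preserve measure. If each trajectory is stopped at its first tangency or accumulation of collisions, \eqref{flux} holds with the sign $\le$. Taking $\chi=\one_{w\le2P}$ shows that accumulation occurs only on a null set. The same argument backward in time gives equality.
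\end{proof}

Follow an incoming particle backward along its specular trajectory. Let its earlier collisions have times $t_1>\dots>t_N$, positions $y_i$ and relative speeds $w_i$, and let $z_*$ be its initial state. Iterating \eqref{bc} gives
\begin{equation}\label{rep}
f^-=(1-\alpha)^Nf_0(z_*)+\M(v_\perp)\sum_{i=1}^N\alpha(1-\alpha)^{i-1}\,2e^{-w_i^2}\,\Phi(t_i,y_i).
\end{equation}
Taking fluxes, we get $\Phi=\Phi^0+\mathcal K\Phi$ with a positive operator $\mathcal K$. By (A1) and \eqref{avg}, $\Phi^0\le C_P$.

By Lemma~\ref{lem:liou}, these formulas describe the following random motion. At each collision a particle is reflected with probability $1-\alpha$. Otherwise it is emitted with relative speed distributed as $2we^{-w^2}dw$ and transverse velocity distributed as $\M$. An emitted particle with $w>2P$ never returns. One that returns makes on average at most $1/\alpha$ collisions up to and including its next emission. Hence $\|\mathcal K\|_{L^1\to L^1}\le1-e^{-4P^2}$. So the path determines $f$ uniquely, and
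\begin{equation}\label{L1}
\Phi=\sum_{n\ge0}\mathcal K^n\Phi^0,\qquad \|\Phi\|_{L^1((0,t)\times D)}\le C_Pt .
\end{equation}
The mean change of normal velocity in a collision is $k(w)$. Therefore, with $z=(x,y,v,v_\perp)$,
\begin{equation}\label{mom}
\int_0^tG_p=\int f_0(z)\,\E\big[v(t)-v\big]\,dz .
\end{equation}

\begin{lem}\label{lem:cont}
If Lipschitz velocities $p_n$ converge uniformly to a Lipschitz velocity $p$, then $\int_0^tG_{p_n}\to\int_0^tG_p$.
\end{lem}

\begin{proof}
Use the same sequence of random choices for all paths, and let $P$ bound all the velocities. By Lemma~\ref{lem:liou} and absolute continuity of the emission law, for almost every $z$ the trajectory for $p$ almost surely has finitely many contacts with the disk. They are transversal and avoid the rim and the time $t$. For such a trajectory $v(t)$ depends continuously on the path.

Let $w^*$ be the first emission speed in the sequence that exceeds $2P$. It is integrable, and $|v(t)|\le|v|+3P+w^*$. For given velocities, only positions in a fixed set of measure $C(1+|v|)(1+|v_\perp|)$ can lead to a collision. Dominated convergence applies in \eqref{mom}.
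\end{proof}

\section{Preliminary Bounds}\label{s:prelim}

Let $\Phi^*(t)$ be the essential supremum of the fluxes on $(0,t)\times D$, with $\Phi^*(0)=0$.

\begin{prop}\label{prop:flux}
Suppose $|p|\le P$ on $[0,t]$ and the oscillation of $p$ on $[t_0,t]$ is at most $1/2$. Then
\[
1+\Phi^*(t)\le C_P\big(1+\Phi^*(t_0)\big),\qquad |G_p|\le C_P\Big(1+\int_D(\Phi_R+\Phi_L)\,dy\Big).
\]
In particular, the fluxes are bounded on bounded time intervals.
\end{prop}

\begin{proof}
The sum in \eqref{rep} is at most $2\Phi^*(t_1)$. By \eqref{avg}, the incoming speed is at most $1/2$ if $t_1\ge t_0$, and at most $2P$ in any case. So $\mathcal K\Phi\le\frac14\Phi^*(t)+4P^2\Phi^*(t_0)$. Applying this to the partial sums in \eqref{L1} gives the first bound. For the second, first collisions contribute at most $C_P$ by (A1), and all other collisions have $k(w)\le C_P$.
\end{proof}

For slow motions in a Maxwellian gas, the effect of recollisions is captured by a one-dimensional model. Put
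\[
\big(\nu,\ S(p,w),\ \kappa(w)\big)=
\begin{cases}
\big(1,\ \alpha\sqrt\pi\,p,\ \alpha\sqrt\pi/2\big),&\alpha>0,\\
\big(2,\ 4pw,\ 2w\big),&\alpha=0 .
\end{cases}
\]
Attach a \emph{label} $g$ to each specular trajectory on the right of a one-dimensional path. The label is constant in flight. At a collision with wall velocity $p$ and relative speed $w$, the trajectory contributes $\kappa(w)g$, and then $g$ is replaced by $(1-\alpha)g+S(p,w)$. Let $I_R$ be the integral in $dx\,dv$ of all contributions up to a given time. Define $I_L$ by mirror symmetry, and put $I=I_R-I_L$.

Suppose the labels start from zero and $|p|\le P$. Only collisions with $w\le2P$ contribute, and there $|g|\le CP^\nu$. For $\alpha>0$ this follows by summing a geometric series. For $\alpha=0$ the label telescopes to $v^2-v_*^2$, where the initial velocity $v_*$ satisfies $|v_*|\le3P$. By \eqref{flux}, $|\dot I|\le CP^{2\nu+1}$. If velocities are scaled by $u$ and times by $T$, then $I$ is scaled by $u^{2\nu+1}T$.

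For a transverse line $Y=(y,v_\perp)$, let $I_Y[\eta](s)$ be the value of $I$ accumulated during those times $t'\in[0,s]$ at which $y+t'v_\perp\in D$. The labels start from zero at the first such time. Let $d\varpi=\M\,dv_\perp dy$. Given $t\le1$, call $Y$ \emph{full} if it lies in $D$ throughout $[0,t]$. Full lines have measure $|D|+O(t)$, and the other lines meeting $D$ during $[0,t]$ have measure $O(t)$. For $d=1$ there is only one line, and it is full.

\begin{prop}\label{prop:red}
Let $f_0=e^{-v^2}\M(v_\perp)$ and $|p|\le P$ on $[0,t]$, with $P$ small. There is a smooth odd function $\Gamma$, with $\gamma:=\Gamma'(0)>0$, such that for $s\le t$
\[
\int_0^sG_p=\int_0^s\Gamma(p)+\int I_Y[\eta](s)\,d\varpi(Y)+O(P^{2\nu+2}t).
\]
Moreover $|G_p|\le CP$.
\end{prop}

\begin{proof}
Write $f=\M(v_\perp)(e^{-v^2}+\tilde g)$. The Maxwellian part contributes
\[
\Gamma(p)=|D|\int_0^\infty wk(w)\big(e^{-(p-w)^2}-e^{-(p+w)^2}\big)\,dw .
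\]
The function $\tilde g$ vanishes before the first collision. On the right face,
\[
\tilde g^+=(1-\alpha)\tilde g^-+\tilde S+2\alpha e^{-w^2}\tilde\Phi ,
\]
where $\tilde\Phi$ is the flux of $\M\tilde g$ and
\[
\tilde S=(1-\alpha)e^{-(p-w)^2}+2\alpha e^{-w^2}\int_0^\infty w'e^{-(p-w')^2}dw'-e^{-(p+w)^2}.
\]
We need this only for particles that collide again, so $w\le2P$.

If $\alpha>0$, then $\tilde S=\alpha\sqrt\pi\,p+O(P^2)$. Hence $\sup|\tilde g^-|\le CP+2\sup|\tilde\Phi|$, while $|\tilde\Phi|\le2P^2\sup|\tilde g^-|$. These suprema are finite by Proposition~\ref{prop:flux}, so $\tilde\Phi=O(P^3)$. If $\alpha=0$, then $\tilde g^-=e^{-v_*^2}-e^{-v^2}=v^2-v_*^2+O(P^4)$. In both cases $\tilde g^-$ equals the label up to $O(P^{\nu+1})$, and $k=\kappa+O(P^\nu)$. Insert this in \eqref{drag} and use \eqref{flux}.
\end{proof}

The next lemma compares a path with a nearby polygon. It needs no bound on the acceleration.

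\begin{lem}\label{lem:poly}
Let $\Pi$ be continuous on $[s_0,s_N]$ and affine on each edge $[s_{i-1},s_i]$, with at most $q$ distinct slopes. Let $\xi$ have Lipschitz velocity, and let $|\Pi'|$, $|\xi'|$ and $s_N-s_0$ be at most $B$. Let $0<e_1\le\dots\le e_N$. On the $i$-th edge assume $|\xi-\Pi|\le e_i$ everywhere, and $|\xi'-\Pi'|\le e_i$ at points farther than $e_i$ from its ends.

Start both models from the same labels. Assume these are bounded by $B$ for $|v|\le B$, and vanish for $v<-B$ on the right and for $v>B$ on the left. Then the two values of $I$ at time $s_N$ differ by at most $C(\alpha,q,B)\sum_ie_i$.
\end{lem}

\begin{proof}
Consider the right side. All trajectories having a collision with $w\le3B$ start in a fixed bounded set $Z$. After hitting an edge of $\Pi$, a particle moves faster than that edge forever. So each $\Pi$-trajectory has at most $q$ collisions.

Call $z\in Z$ \emph{clear} if at each time $s_i$ its $\Pi$-trajectory is farther than $C_0e_{i+1}$ from $\Pi$, where $e_{N+1}=e_N$. Since the flow preserves measure, the remaining points have measure $O(\sum e_i)$. Points between the two walls at time $s_0$ count as not clear.

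For clear $z$ and large $C_0$, we claim that the two trajectories collide on the same edges. We also claim that after $r$ collisions their lines differ by at most $C_1re_i$ on the $i$-th edge, in slope and position, with $C_1=C_1(B)$. Argue by induction on $i$. The height of the current $\Pi$-line over the $i$-th edge is affine and exceeds $C_0e_i$ at the left end.

If the height is positive at the right end, it exceeds $C_0e_i$ there, and neither trajectory collides. Otherwise it is below $-C_0e_i$ there, and the relative speed is at least $2C_0e_i/B$. For large $C_0$, the $\xi$-line can then meet $\xi$ only farther than $e_i$ from the ends. There it crosses transversally, so it crosses exactly once. The outgoing line is twice the tangent line of the wall minus the incoming line, so the discrepancy grows by at most $C_1e_i$. For the same reasons as before, the outgoing line does not meet $\xi$ again on this edge. This proves the claims. The contributions of a clear $z$ therefore differ by $O(e_N)$.

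For the other points, choose a Lipschitz $\chi(w)\ge0$ equal to $1$ on $[0,2B]$ and $0$ beyond $3B$. The contribution of any trajectory is at most $C\sum\chi(w_i)$. By \eqref{flux}, the integral of $\sum\chi(w_i)$ over $Z$ is the same for both walls. Its part over clear points agrees up to $O(e_N)$. Its part over the other points is $O(q\sum e_i)$ for $\Pi$, and hence $O(\sum e_i)$ for $\xi$.
\end{proof}

\section{Proof of Existence and Uniqueness}\label{s:pos}

\begin{prop}\label{prop:exist}
For every $\alpha\in[0,1]$, a solution on $[0,t_0]$, with $t_0\ge0$, extends to a global solution.
\end{prop}

\begin{proof}
Consider the extensions of $p$ to $[t_0,t_0+h]$ with Lipschitz constant $M\ge1$, where $h=1/(2M)$. By Proposition~\ref{prop:flux}, $|F|+|G_p|$ is bounded on this interval independently of $M$. For large $M$ the map $p\mapsto p(t_0)+\int_{t_0}^t(F-G_p)$ therefore preserves this compact convex set. It is continuous by Lemma~\ref{lem:cont}, so Schauder's theorem gives a local extension.

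Now consider a solution on $[0,t^*)$ with $t^*<\infty$, and put $P(t)=\max_{[0,t]}|p|$. When $p(t)=P(t)$, every particle arriving at the left face has $v>P(t)$. By \eqref{avg} it has not collided before, so $G_L\le C$ by (A1). The case $p(t)=-P(t)$ is symmetric. Thus $P'\le C(1+\int_0^tP)$, and $p$ is bounded.

By \eqref{L1} and Proposition~\ref{prop:flux}, $G_p$ is integrable on $[0,t^*)$, so $p$ has bounded variation. Finitely many intervals of oscillation at most $1/2$ then cover $[0,t^*)$, and Proposition~\ref{prop:flux} bounds $G_p$. Hence $p$ is Lipschitz up to $t^*$ and can be extended further.
\end{proof}

For the rest of this section $\alpha=1$. We work on a bounded time interval on which $|p|,|\dot p|\le M$. Fix $t$, and let $\psi(s,y)$ be the expected normal velocity at time $t$ of a particle emitted from the right face at $(s,y)$. Put
\[
W(r)=\max_{0\le r'\le r}\big(\langle p\rangle_{s,s+r'}-p(s)\big),\qquad Q=1-e^{-W^2},\qquad H_r\chi(y)=\int\chi(y+rv_\perp)\M\,dv_\perp .
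\]
A particle emitted with relative speed $w$ returns to the plane of the disk by time $s+r$ exactly when $w\le W(r)$. So its flight time has distribution function $Q$, and
\begin{equation}\label{psi}
\psi(s,y)=p(s)+\frac{\sqrt\pi}2+\int_0^{t-s}U\,dQ,\qquad U(r)=H_r\Big[\one_D\big(\psi(s+r,\cdot)-p(s)-W(r)\big)\Big](y).
\end{equation}
As in \cite{IS}, $|\partial_r\langle p\rangle_{s,s+r}|\le M/2$. Hence $W\le Mr/2$, $0\le W'\le M/2$ and $0\le Q'\le M^2r/2$. Differentiating the Gaussian gives
\[
|\nabla_yH_r\chi|+|\partial_rH_r\chi|\le C\|\chi\|_\infty/r .
\]
For two velocities $p_1,p_2$, put $\Delta(s)=\max_{[0,s]}|p_1-p_2|$.

\begin{lem}\label{lem:psi}
The function $\psi$ is bounded and Lipschitz in $(s,y)$, uniformly in $t$. Moreover
\[
\|\psi_1(s)-\psi_2(s)\|_\infty\le\Delta(s)+C\int_s^t\Delta .
\]
\end{lem}

\begin{proof}
We have $|W_1-W_2|(r)\le2\Delta(s+r)$. For $r'\le r$, the two squares $(\langle p_i\rangle_{s,s+r'}-p_i(s))_+^2$ differ by at most $M(\int_s^{s+r'}\Delta+r'\Delta(s))$. Hence
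\begin{equation}\label{dQ}
|Q_1-Q_2|(r)\le2M\int_s^{s+r}\Delta\le2Mr\,\Delta(s+r).
\end{equation}
Integration by parts gives, for bounded $U_2$,
\begin{equation}\label{ibp}
\Big|\int_0^{R}U_1\,dQ_1-\int_0^RU_2\,dQ_2\Big|\le C\int_0^R|U_1-U_2|\,dr+C|Q_1-Q_2|(R)+\int_0^R|U_2'|\,|Q_1-Q_2|\,dr .
\end{equation}

Equation \eqref{psi} is of Volterra type, so its Picard iterates are uniformly bounded and converge uniformly to $\psi$. They are uniformly Lipschitz in $y$ because $Q'\le Cr$. Let $A_n(s)$ be the Lipschitz constant in time of the $n$-th iterate on $[s,t]$. The corresponding $U$ satisfies $|U'(r)|\le C/r+A_n(s+r)$. Changing $s$ to $s+h$ amounts to changing the path by $\Delta=Mh$ and the upper limit by $h$. So \eqref{dQ} and \eqref{ibp} give $A_{n+1}(s)\le C+C\int_s^tA_n$. Thus $\psi$ is Lipschitz, and $|U'|\le C/r$.

Applying \eqref{dQ} and \eqref{ibp} to $p_1,p_2$ now gives
\[
\|\psi_1(s)-\psi_2(s)\|_\infty\le\Delta(s)+C\int_s^t\big(\Delta+\|\psi_1-\psi_2\|_\infty\big).
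\]
Gronwall's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:lip}
If $\alpha=1$, then $\big|\int_0^t(G_{p_1}-G_{p_2})\big|\le C\int_0^t\Delta$.
\end{prop}

\begin{proof}
Let $\tau_i(z)$ be the first collision time for path $i$. The expectation in \eqref{mom} equals $\psi_i(\tau_i,y+\tau_iv_\perp)-v$, with the $\psi_i$ of the face that is hit. It is zero if there is no collision before $t$. First collisions have bounded flux, so by Lemma~\ref{lem:psi} replacing $\psi_1$ with $\psi_2$ costs at most $C\int_0^t\Delta$.

It remains to replace $\tau_1$ with $\tau_2$. Fix $(y,v,v_\perp)$, and let $(t',t'')\subset[0,t]$ be the interval during which $y+sv_\perp\in D$. Put $X_i(s)=\eta_i(s)-vs$. The particle hits the right face by time $s<t''$ exactly when
\[
X_i(t')<x\le\max_{[t',s]}X_i ,
\]
and similarly for the left face. So it starts on the same side of both disks at time $t'$, except for $x$ in an interval of length at most $\|\eta_1-\eta_2\|_\infty$. For each $s$ and each side, the set of $x$ with exactly one of $\tau_1,\tau_2$ less than $s$ obeys the same bound on its measure.

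The function $\psi_2(s,y+sv_\perp)-v$ on $(t',t'')$, extended by zero for $s\ge t''$, has supremum and total variation at most $C(1+|v|)$. Indeed, $\psi_2$ is Lipschitz and $D$ is bounded. Integrating against its variation shows that the error, integrated in $x$, is at most $C(1+|v|)\|\eta_1-\eta_2\|_\infty$. The relevant $y$ have measure at most $C(1+|v_\perp|)$. Now use (A1) and $\|\eta_1-\eta_2\|_{L^\infty(0,t)}\le\int_0^t\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Existence and continuation are Proposition~\ref{prop:exist}. If $\alpha=1$, then (A2) and Proposition~\ref{prop:lip} give $\Delta(t)\le C\int_0^t\Delta$ for any two solutions. So $p_1=p_2$, and the path determines $f$.
\end{proof}

\section{Proof of Nonuniqueness}\label{s:neg}

Now $\alpha<1$ and $f_0=e^{-v^2}\M(v_\perp)$. Fix
\[
m=10\nu+1,\qquad L=4m+4,\qquad V=8L,\qquad \Lambda=4^5>V+1 .
\]
For integers $n\ge n_0$, with $n_0$ large, put
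\[
T=2^{-n},\qquad K=T^{-2},\qquad u=K^{-5},\qquad J=u^{2\nu}T=K^{1/2-m},\qquad t_n=L2^{-n}.
\]
\emph{Stage $n$} is the interval $[t_n,t_{n-1}]$, so stages with larger index come earlier. In it we use the variables $s=(t-t_n)/T$ and $\xi=\eta/(uT)$. The stage is then $0\le s\le L$, and its whole past is $-L\le s\le0$. The next stage has a time unit twice as large and a velocity unit $\Lambda$ times as large.

For each large $N$ we construct two solutions $\xi_1,\xi_2$ with the same force and slightly different initial velocities. The construction runs through the stages $N,N-1,\dots,n_0$. Constants do not depend on $n$, $N$ or the parameters $\theta_j,\tau$ below. We write $\delta=\xi_2-\xi_1$ and $\sigma=\delta'(0)$, and we assume inductively that
\begin{equation}\label{ind}
|\sigma|\ge n^{-4}J .
\end{equation}
The bound $|\sigma|\le CJ$ is part of \eqref{apriori} below.

\subsection{The Prescribed Path}
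The \emph{skeleton} $\Pi^0$ is a continuous polygon. It has slope $p_j=2j-L$ on \emph{piece} $j$, the interval $[j,j+1]$, for $0\le j\le2m+1$. Define the \emph{windows}
\[
\W_j=[j+\tfrac14,\,j+\tfrac34]\quad(j<2m),\qquad \W_j=[j+\tfrac12-\rho,\,j+\tfrac12+\rho]\quad(j=2m,\,2m+1),
\]
with a small constant $\rho$. The last piece is stopped at a time $\tau\in\W_{2m+1}$. From $\tau$ to $L$ the slope is $-\Lambda V$; we call this part the \emph{sweep}. In the units of the next stage, the sweep has slope $-V$ and covers $[-L/4,0]$.

Consider specular trajectories on the right of $\Pi^0$, with the last piece not stopped, that hit each piece once. Let the collision times be $s_j=j+r_j$ and the relative speeds $w_j$. Then
\begin{equation}\label{ref}
w_{j+1}=2-w_j,\qquad \log\frac{r_{j+1}}{1-r_j}=\ell(w_j),\qquad\text{where }\ \ell(w)=\log\frac w{2-w}.
\end{equation}
One such trajectory has $r_j=\frac12$ and $w_j=1$ for all $j$. Let $\Omega$ be the set of those with $s_{2m}\in\W_{2m}$ and $s_{2m+1}\in\W_{2m+1}$. We identify a trajectory with its state $z=(x,v)$ at any convenient time. Choose $\rho$ so small that on $\Omega$ all $r_j$ and $w_j$ are within $1/10$ of $\frac12$ and $1$. The number
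\[
a=\tfrac12\ell'(w_j)=\frac1{w_j(2-w_j)}
\]
does not depend on $j$, and $\sin a>0$ on $\Omega$.

Next we add vibrations. Define
\[
\mu_0=\mu_{2m+1}=0,\qquad \mu_m=\frac1{T|\sigma|},\qquad \mu_{2m}=n^2,\qquad \mu_j=K^{\min(j,2m-j)}\ \text{ for the other }j .
\]
Put $\lambda_j=\mu_j+\mu_{j+1}$ for $0\le j\le2m$, and $\lambda_{-1}=\lambda_{2m+1}=0$. On $\W_j$ let
\[
\Theta_j(s)=\lambda_{j-1}\log(s-j)-\lambda_j\log(j+1-s),\qquad \omega_j=\lambda_{j-1}+\lambda_j .
\]
Then $\Theta_j'$ is comparable to $\omega_j$, and $|\Theta_j''|\le C\omega_j$. The amplitudes are $b_0=1/n$ and $b_j=1/(4\mu_j)$ for $1\le j\le2m$. For $0\le j\le 2m$,
\begin{equation}\label{sizes}
cK^m\le\mu_m\le n^4K^m,\qquad K\le\omega_j\le C\mu_m,\qquad b_j\omega_j\le Cn^4K,\qquad \mu_mJ/K\le n^4T .
\end{equation}

Given a phase $\theta_j$, let $Z_j=\{s\in\W_j:\Theta_j(s)+\theta_j\in\pi\mathbb Z\}$. For $0\le j\le2m$ define the zigzag
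\[
\zeta_j(s)=b_j\operatorname{dist}(s,Z_j)\,\sign\sin(\Theta_j(s)+\theta_j)
\]
on the convex hull of $Z_j$, and $\zeta_j=0$ elsewhere. Thus $|\zeta_j|\le Cb_j/\omega_j$.

Smooth $\zeta_j$ by convolution with a fixed even kernel at scale $b_jK^{-2}$, and call the result $\bar\zeta_j$. Round each corner of $\Pi^0$ in $[0,L)$ in the same way at scale $K^{-2}$. The rounded skeleton plus $\sum\bar\zeta_j$ is the \emph{prescribed path} $\bar\xi$. It is smooth, it always moves to the left, and $|\bar\xi''|\le CK^2$.

Write $\sq\varphi=\sign\cos\varphi$. At distance more than $C/K$ from the ends of $\W_j$,
\begin{equation}\label{slope}
\zeta_j'=\bar\zeta_j'=b_j\sq(\Theta_j+\theta_j),\quad\text{unless $\Theta_j+\theta_j$ is within $Cn^4/K$ of }\tfrac\pi2+\pi\mathbb Z .
\end{equation}
We shall use the two averages
\begin{equation}\label{four}
\frac1{2\pi}\int_0^{2\pi}e^{-\ii\varphi}\sq\varphi\,d\varphi=\frac2\pi,\qquad
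\frac1{2\pi}\int_0^{2\pi}e^{-\ii\varphi+\ii a\sq\varphi}\,d\varphi=\frac{2\ii}\pi\sin a .
\end{equation}

\subsection{The Force}
Before stage $N$ the prescribed path is just a sweep, with slope $-V$ in the units of that stage. The first solution starts with this velocity. The second starts with this velocity plus $C_2J$, where $C_2$ is fixed below.

Divide each stage into mesh intervals of length $J/K$ in the variable $s$, and use the mesh of stage $N$ before that stage. Multiples of $1/8$ are mesh points. Let $\bar p$ be the prescribed velocity in the original units. On a mesh interval with left endpoint $t'$, set
\[
F(t)=\dot{\bar p}(t)+\big(\bar p(t')-p_1(t')\big)\,\chi(t),
\]
where $\chi$ is a fixed smooth bump, rescaled to lie inside the interval and have integral one. Continue both solutions across the interval by Proposition~\ref{prop:exist}. If there are several continuations, choose one that depends only on the construction so far. In particular, both solutions up to $s=j+\frac18$ depend only on the phases $\theta_0,\dots,\theta_{j-1}$ of the current stage.

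As long as $|\xi_i'|\le2\Lambda V$, Proposition~\ref{prop:red} applies with $P=Cu$. It gives $|G|\le Cu$, and, for $-L\le s'\le s\le L$,
\begin{equation}\label{delta}
\delta'(s)-\delta'(s')=-\gamma T\int_{s'}^s\delta'-J\int\big(D_Y(s)-D_Y(s')\big)\,d\varpi(Y)+O(J/K).
\end{equation}
Here $D_Y=I_Y[\xi_2]-I_Y[\xi_1]$ is computed in the units of the stage and is bounded. At the end of each mesh interval, $p_1-\bar p$ equals minus the integral of $G_{p_1}$ over that interval. Together with \eqref{delta}, this gives on $[-L,L]$
\begin{equation}\label{apriori}
|\xi_1-\bar\xi|+|\xi_1'-\bar\xi'|\le CJ/K,\qquad |\delta|+|\delta'|\le CJ,\qquad |\xi_i''|\le CK^2,\qquad |F|\le CuK^2/T=CT^5 .
\end{equation}
For large $n_0$ the speed $2\Lambda V$ is therefore never reached. The bound on $D_Y$ does not depend on $C_2$, so \eqref{delta} gives \eqref{ind} at stage $N$ once $C_2$ is large.

We record one consequence of the sweep.
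\begin{itemize}
\item[\bf(S)] A one-dimensional flight that starts on the left face before $s=-L/4$, with velocity $v\ge-V/5$, ends in a collision before $s=0$.
\end{itemize}
Indeed, the disk always moves left, so at $s=-L/4$ the gap is at most $(V/5)(3L/4)$. The sweep then gains almost $(4V/5)(L/4)$, which is larger. This applies to $\xi_1$, $\xi_2$ and the polygons used below. For the sweep that closes the current stage, the threshold is $-\Lambda V/5$.

\subsection{Amplification in One Stage}
Put $s_*=2m+\frac18$. We first show that until this time the difference of the solutions feels only friction.

\begin{lem}\label{lem:quiet}
For all choices of phases and $0\le s\le s_*$, we have $\delta'(s)=\sigma e^{-\gamma Ts}+O(J/K)$.
\end{lem}

\begin{proof}
By \eqref{delta} it suffices to show that $D_Y(s)-D_Y(0)=O(1/K)$, uniformly in $Y$. Let $s^-$ be the time at which the rounding at the start of the preceding sweep begins, or $s^-=-L$ if $n=N$. Let $\Pi=\Pi^0+\zeta_0$, with that sweep extended back to $s^-$.

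Apply Lemma~\ref{lem:poly} to $\xi_i$ and $\Pi$ on the parts of $[s^-,0]$ and $[s^-,s]$ that $Y$ spends in $D$. The number of slopes is bounded. There are $O(K)$ edges up to the end of piece $0$, and on them we may take the errors in the lemma to be $CK^{-2}$. There are $O(1)$ later edges, with errors $C/K$, because $b_j\le C/K$ for $0<j<2m$. So replacing $\xi_i$ by $\Pi$ costs $O(1/K)$.

After this replacement, the two systems differ only in their labels at time $s^-$. These enter linearly and contribute nothing after time $0$. On the right they lie on trajectories with $v>-1$, which never meet $\Pi$ before $s_*$. On the left, by (S), they lie at time $0$ on trajectories with $v<-V/5<-L-1$, which do not meet $\Pi$ during $[0,s_*]$.
\end{proof}

Let $g_i$ be the labels on the right of $\xi_i$ at time $s_*$, for a full transverse line. Put $h=g_2-g_1$. As a function of the state $z$ at time $s_*$, define
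\[
E(z)=\one_\Omega\;\kappa(w_{2m+1})\,\sin a\;\exp\big(\ii\Theta_{2m}(s_{2m})+\ii\Theta_{2m+1}(s_{2m+1})\big).
\]
The next lemma shows that the last two pieces detect $h$.

\begin{lem}\label{lem:detect}
Fix $\theta_0,\dots,\theta_{2m-1}$, and let $\varepsilon_*$ be the supremum of $|\delta'(L)|/J$ over $\theta_{2m}$ and $\tau$. Then
\[
\Big|\int hE\,dz\Big|\le Cn^2(\varepsilon_*+T)+Cn^{-2}.
\]
\end{lem}

\begin{proof}
Write $\theta=\theta_{2m}$ and $b=b_{2m}$. Apply Lemma~\ref{lem:poly} on $[s_*,L]$ with $\Pi=\Pi^0+\zeta_{2m}$. This polygon has $O(K)$ edges and five slopes, and the errors are $CK^{-2}$. Lines that are not full have total weight $O(T)$. So \eqref{delta} gives
\begin{equation}\label{final}
\frac{\delta'(L)-\delta'(s_*)}{J}=-|D|\Big(\int h\Psi_R\,dz-\int h_L\Psi_L\,dz\Big)+O(T).
\end{equation}
Here $h_L$ is the difference of the left labels at time $s_*$. The functions $\Psi_R,\Psi_L$ are the sums $\sum_{i\ge1}(1-\alpha)^{i-1}\kappa(w^{(i)})$ over the successive collisions of the $\Pi$-trajectory, whose relative speeds are $w^{(i)}$. They are bounded and have bounded support. Neither $h$, $h_L$ nor $\delta'(s_*)$ depends on $\theta$ or $\tau$.

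\emph{The left term is almost independent of $\tau$.} By (S), left trajectories with a nonzero label have $v<-3$ at time $s_*$. They therefore miss the last piece, whose slope is $-2$. Those with $v\ge-4V$ hit the closing sweep exactly once, again by (S), and their relative speed does not depend on $\tau$.

A trajectory with $v<-4V$ has had at most one collision, because $|\xi_i'|\le V+1$ up to $s_*$. Its label is then a smooth function of $v$ and the velocity of the disk at that collision. Outside a set of measure $O(J)$, such a collision occurs for both paths or for neither, and the two times differ by $O(J)$. By \eqref{apriori}, the two labels differ by $O(K^2J)$. So these trajectories contribute $O(T)$.

\emph{The right term.} Right trajectories with a nonzero label have $v>-V-1$, so they miss the closing sweep. Let $\tilde s$ and $\tilde w$ be the time and relative speed of the collision with the unstopped last piece. Let $\tilde n$ be the number of collisions between $s_*$ and $\tilde s$. Subtracting \eqref{final} for two stopping times $\tau'<\tau$ gives
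\[
\Big|\int h\,(1-\alpha)^{\tilde n}\kappa(\tilde w)\one_{\tau'<\tilde s\le\tau}\,dz\Big|\le C(\varepsilon_*+T).
\]
The function $e^{\ii\Theta_{2m+1}}$ has variation $O(n^2)$ on $\W_{2m+1}$. Integration by parts in $\tau$ gives, for every $\theta$,
\begin{equation}\label{test}
\Big|\int h\Psi^\theta\,dz\Big|\le Cn^2(\varepsilon_*+T),\qquad \Psi^\theta=(1-\alpha)^{\tilde n}\kappa(\tilde w)\,\one_{\W_{2m+1}}(\tilde s)\,e^{\ii\Theta_{2m+1}(\tilde s)} .
\end{equation}

\emph{Averaging in $\theta$.} Suppose a trajectory comes within $Cb/K$ of piece $2m$ during $\W_{2m}$ and then reaches the last window. It leaves piece $2m$ with relative speed close to $1$. So it collides with that piece only once, and $z$ is within $O(b)$ of $\Omega$. For $z$ farther from $\Omega$, it follows that $\Psi^\theta(z)$ does not depend on $\theta$.

Now let $z\in\Omega$ be farther than $Cb$ from the boundary, and put $\varphi=\Theta_{2m}(s_{2m})+\theta$. The zigzag changes the collision time by $O(b/K)$, and hence the phase by $O(b)$. By \eqref{slope}, outside a set of $\theta$ of measure $O(b)$, the outgoing relative speed is $w_{2m}+2b\sq\varphi$. Since $\mu_{2m}b=\frac14$, \eqref{ref} gives
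\[
\Theta_{2m+1}(\tilde s)=\Theta_{2m+1}(s_{2m+1})+a\sq\varphi+O(b).
\]
By \eqref{four},
\[
\frac1{2\pi}\int_0^{2\pi}e^{-\ii\theta}\Psi^\theta\,d\theta=\frac{2\ii}{\pi}(1-\alpha)E+O(b)\qquad\text{in }L^1(dz).
\]
As $b=1/(4n^2)$ and $\alpha<1$, the lemma follows from \eqref{test}.
\end{proof}

It remains to produce a large value of $\int hE$.

\begin{lem}\label{lem:echo}
There are phases $\theta_0,\dots,\theta_{2m-1}$ for which $\big|\int hE\,dz\big|\ge c/n$.
\end{lem}

\begin{proof}
Take these phases independent and uniform on the grid $(2\pi/K)\mathbb Z$ modulo $2\pi$. For $i=1,2$ we compute
\[
X_i=\E\Big[e^{-\ii(\theta_0+\dots+\theta_{2m-1})}\int g_iE\,dz\Big].
\]

\emph{Step 1: trajectories.} Put $\delta_1^0=0$ and $\delta_2^0(s)=\delta(0)+\sigma\int_0^se^{-\gamma Ts'}ds'$. The \emph{model curve} $\Pi^0+\delta_i^0$ does not depend on the phases. By \eqref{apriori} and Lemma~\ref{lem:quiet},
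\begin{equation}\label{model}
\xi_i=\Pi^0+\delta_i^0+\bar\zeta_j+O(J/K)\qquad\text{in }C^1(\W_j),\quad j<2m .
\end{equation}
We fix $i$ and write $\delta^0=\delta_i^0$.

Parametrize the trajectories by their state $z$ at time $7/8$. Since $b_j\le C/K$ for $0<j<2m$, the flow of $\xi_i$ from $7/8$ to $s_*$ agrees near $\Omega$ with that of $\Pi^0$ up to $O(1/K)$. It preserves measure. So, at a cost $O(1/K)$, we may integrate over $z\in\Omega$ and evaluate $\kappa$ and $a$ on the skeleton trajectory of $z$.

Let flight $j$ be the actual flight that leaves piece $j$, and write its velocity as $p_j+\hat w_j$. Let $\hat s_0$ be the time at which the line of flight $0$ meets the model curve on piece $0$. For $1\le j<2m$, let $\hat s_j$ be the time at which the line of flight $j-1$ meets the model curve on piece $j$. Let $\hat s_{2m},\hat s_{2m+1}$ be the times that enter $E$. Put
\[
\varphi_j=\Theta_j(\hat s_j)+\theta_j,\qquad 0\le j<2m .
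\]
For fixed $z$, the time $\hat s_j$ depends only on $\theta_0,\dots,\theta_{j-1}$. Conditionally on these phases, $\varphi_j$ is therefore uniform on a translate of the grid.

Let $1\le j<2m$. By \eqref{model}, the actual collision time differs from $\hat s_j$ by $O(b_j/\omega_j+J/K)$. So does the time at which the line of flight $j$ meets the model curve on piece $j$. By \eqref{sizes}, multiplying this error by $\omega_j$ gives $O(n^4T)$. Hence, by \eqref{slope},
\begin{equation}\label{kick}
\bar\zeta_j'=b_j\sq\varphi_j\quad\text{at the collision, except with probability }O(n^4T).
\end{equation}
For $j=0$ the same holds with exceptional probability $O(1/n)$, and always $|\bar\zeta_0'|\le1/n$.

\emph{Step 2: labels.} Followed backward from piece $0$, the trajectory has velocity close to $-L-1$ and hits the preceding sweep. Before that its velocity is below $-V-1$, so there is no earlier collision. Let $p$ be the velocity of the disk at the collision with piece $0$, and $v$ the outgoing velocity. Up to $O(J)$, the label after this collision is
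\[
\alpha\sqrt\pi\,\big(p-(1-\alpha)V\big)\quad(\alpha>0),\qquad\qquad v^2-(2V+2p-v)^2\quad(\alpha=0).
\]
In both cases its derivative in $p$ is nonzero and of one sign on $\Omega$. The later collisions multiply the label by $(1-\alpha)^{2m-1}$. They add terms that depend only on $z$, up to $O(1/K)$. Thus
\begin{equation}\label{label}
g_i=g^\flat(z)+n^{-1}A(z)\sq\varphi_0+O(n^{-2})
\end{equation}
in the mean over the phases. Here $g^\flat$ and $A$ are fixed bounded real functions, the same for both $i$, and $A$ has one sign and does not vanish.

\emph{Step 3: the total phase.} For $j<2m$, flight $j$ lies on a chord of the model curve. Let $d_j$ be the mean of $(\delta^0)'$ between the ends of this chord. The chord of $\Pi^0$ over the same times has slope $p_j+\hat w_j-d_j$. So the logarithmic identity in \eqref{ref} holds for these times, with $\hat w_j-d_j$ in place of $w_j$. Put $\hat w_{2m}=2-\hat w_{2m-1}$ and $d_{2m}=0$. The definition of $\Theta_j$ and Step 1 give
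\[
\sum_{j=0}^{2m+1}\Theta_j(\hat s_j)=\sum_{j=0}^{2m}\lambda_j\,\ell(\hat w_j-d_j)+O(n^4T)
=\sum_{j=1}^{2m}\mu_j\big[\ell(\hat w_{j-1}-d_{j-1})+\ell(\hat w_j-d_j)\big]+O(n^4T).
\]
Here we also used that replacing the model curve by $\Pi^0$ on piece $2m$ costs only $O(KJ)$.

We have $\ell(2-w)=-\ell(w)$, so the term $j=2m$ is $O(n^2J)$. For $j<2m$, the reflection law is $\hat w_j=2-\hat w_{j-1}+2(\xi_i'-p_j)$. By \eqref{model} and the mean value theorem, the $j$-th bracket equals
\[
\big(2a+O(1/K)\big)\Big(2\bar\zeta_j'+2(\delta^0)'-d_{j-1}-d_j+O(J/K)\Big),
\]
with derivatives taken at the collision.

By \eqref{kick}, the part $\bar\zeta_j'$ contributes $a\sq\varphi_j$ to the sum. The part involving $\delta^0$ vanishes for $i=1$. For $i=2$ we have $\mu_m(\delta^0)''=-\gamma\sign\sigma+O(T)$. So this part contributes $O(1/K)$ when $j\ne m$. When $j=m$, Taylor's formula and \eqref{ref} show that it contributes, up to $O(T)$,
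\[
\beta(z)=\gamma a\,(s_{m+1}-2s_m+s_{m-1})\sign\sigma=\frac{2\gamma\,(1-2r_m)}{w_m(2-w_m)^2}\,\sign\sigma .
\]
With $\beta_1=0$ and $\beta_2=\beta$, we conclude that, except with probability $O(n^4T)$,
\begin{equation}\label{phase}
\sum_{j=0}^{2m+1}\Theta_j(\hat s_j)=a\sum_{j=1}^{2m-1}\sq\varphi_j+\beta_i(z)+O(n^4T).
\end{equation}

\emph{Step 4: averaging.} Substitute $e^{-\ii\theta_j}=e^{-\ii\varphi_j}e^{\ii\Theta_j(\hat s_j)}$ in $X_i$, and use \eqref{label} and \eqref{phase}:
\[
X_i=\int_\Omega\kappa\,\sin a\;e^{\ii\beta_i}\;\E\Big[e^{-\ii\varphi_0}\big(g^\flat+n^{-1}A\sq\varphi_0\big)\prod_{j=1}^{2m-1}e^{-\ii\varphi_j+\ii a\sq\varphi_j}\Big]\,dz+O(n^{-2}).
\]
Take conditional expectations in the order $j=2m-1,\dots,0$. The averages over the grid agree with \eqref{four} up to $O(1/K)$, and the term $g^\flat$ averages to zero. Therefore
\[
X_i=\frac{\ii^{\,2m-1}}{n}\Big(\frac2\pi\Big)^{2m}\int_\Omega A\,\kappa\,(\sin a)^{2m}e^{\ii\beta_i}\,dz+O(n^{-2}).
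\]
Since $A$ has one sign and $\kappa>0$,
\[
|X_2-X_1|\ge\frac cn\int_\Omega|A|\,\kappa\,(\sin a)^{2m}(1-\cos\beta)\,dz-Cn^{-2}.
\]
The integral does not depend on $n$. It is positive, because $(r_m,w_m)$ are coordinates on $\Omega$ and $\partial\beta/\partial r_m\ne0$. Some choice of phases gives $|\int hE\,dz|\ge|X_2-X_1|$.
\end{proof}

\begin{prop}\label{prop:amp}
If \eqref{ind} holds and $n$ is large, the parameters $\theta_0,\dots,\theta_{2m},\tau$ can be chosen so that $|\delta'(L)|\ge cn^{-3}J$.
\end{prop}

\begin{proof}
Combine Lemmas~\ref{lem:detect} and~\ref{lem:echo}, and use $n^2T=o(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
From one stage to the next, $u$ and $J$ change by constant factors. So for large $n_0$, Proposition~\ref{prop:amp} gives \eqref{ind} at stage $n-1$. For each $N$ we obtain a force $F^N$ and two solutions on $[0,t_{n_0-1}]$ such that
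\[
|p_2^N(t_n)-p_1^N(t_n)|\ge n^{-4}u_nJ_n\quad(n_0\le n\le N),\qquad p_i^N(0)\to0\ \text{ as }N\to\infty .
\]
Here $u_n$ and $J_n$ are the values of $u$ and $J$ at stage $n$.

By \eqref{apriori}, the $p_i^N$ are uniformly Lipschitz and $|F^N(t)|\le C(t+t_N)^5$. On each fixed stage, the mesh and the smoothing scales are bounded below independently of $N$, by \eqref{sizes}. So all derivatives of $F^N$ are bounded there. Along a subsequence, $p_i^N\to p_i$ and $F^N\to F$ uniformly, where $F$ is smooth for $t>0$ and $|F(t)|\le Ct^5$.

By Lemma~\ref{lem:cont}, both $p_1$ and $p_2$ solve \eqref{disk} with the force $F$, the Maxwellian initial density and $p_0=0$. They differ at every $t_n$ with $n\ge n_0$. Finally, multiply $F$ by a smooth cutoff that equals $1$ near $t=0$ and is supported where $|F|\le\varepsilon$. Proposition~\ref{prop:exist} continues both solutions from a neighborhood of $t=0$ to all times.
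\end{proof}

\end{document}
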